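\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

\title{Explosion of Navier--Stokes flows driven by\\ fractional transport noise with stretching}
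\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the viscous Navier--Stokes system with a linear transport noise that is smooth in space and driven by one fractional Brownian motion of Hurst index $H$. For Brownian noise, lower-order stretching terms do not destroy the global energy bound. We show that they can do so for every $H<\frac12$, even in two dimensions. On a flat two-dimensional torus we exhibit a noise for which, under a constant body force, every smooth solution explodes almost surely if $H<\frac12$, and almost surely does not if $H\ge\frac12$. Without force, explosion has positive probability for all data outside a subspace of codimension two. The same threshold governs shear flows on $\bT^2$ and $\bT^3$ under arbitrarily small stretching perturbations of the energy-conserving transport noise, and homogeneous flows on a closed three-manifold under the circulation-preserving Lie noise. In each case the kinetic energy becomes infinite in finite time.

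\bigskip
MSC Classification Numbers: 60H15, 60G22, 60L50, 76D05, 35B44.
\end{abstract}

\section{Introduction}

Rough path theory makes it possible to drive the equations of fluid mechanics by signals that are not semimartingales. Hofmanov\'a, Leahy and Nilssen \cite{HLN1} constructed global weak solutions of the Navier--Stokes system with rough transport noise. Their leading example beyond Brownian motion is fractional Brownian motion with Hurst index $H\in(\frac13,\frac12)$. Such equations have since been derived from multiscale dynamics \cite{LS,LT}; see also \cite{BCL} for global well-posedness results with fractional transport noise.

The existence proof in \cite{HLN1} uses that the noise conserves energy exactly. Many models of interest lack this property. On the torus, consider
\begin{equation}\label{eq:intro}
du+\big[(u\cdot\nabla)u-\nu\Delta u-fe_d\big]\,dt+\nabla dp
=\big[(\sigma\cdot\nabla)u+\alpha\,(u\cdot\nabla)\sigma+\beta\,(\nabla\sigma)^Tu\big]\circ dB,
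\qquad \nabla\cdot u=0,
\end{equation}
where $\nu>0$, $f\in\bR$ is a constant force, $\sigma$ is smooth and divergence-free, and $((\nabla\sigma)^Tu)^i=\sum_ju^j\partial_i\sigma^j$. The noise of \cite{HLN1} is $\alpha=\beta=0$. Linearizing the convective term at $\sigma$ gives $(\alpha,\beta)=(1,0)$. Kelvin's circulation theorem requires the Lie noise $(\alpha,\beta)=(0,1)$ of Holm \cite{Holm}, whose rough version is studied in \cite{HLN2,CHLN}.

If $B$ is a Brownian motion, the stretching terms are harmless. It\^o's formula bounds the energy, and global weak solutions exist \cite{FG,MR}; see \cite{GC} for Lie noise. For rough drivers much less is known. With Lie noise, \cite{HLN2} obtains global solutions in two dimensions from the enstrophy balance, but only local ones in three. For multiplicative fractional noise in two dimensions, \cite{GHN} constructs maximal solutions. One would like to know whether Leray's global energy bound survives for fractional noise that does not conserve energy, as it does for Brownian noise.

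We show that in general it does not, and that the threshold is exactly $H=\frac12$. To see why, take $\sigma=\sin(x_d)e_1$, $f=0$ and $\alpha\beta>0$. A uniform stream of speed $r$ carrying a sinusoidal shear of complex amplitude $w$ solves \eqref{eq:intro} if, after normalization,
\begin{equation}\label{eq:top}
dw=-(ir+\nu)w\,dt+r\circ dB,\qquad dr=\Re w\circ dB .
\end{equation}
The nonlinearity conserves energy, but it makes $w$ rotate with frequency $r$. The fluid therefore responds to the component of $\dot B$ at that frequency, where the spectral density is proportional to $r^{1-2H}$. For $H<\frac12$, a faster flow sees a stronger noise. At large amplitude, $r$ should behave like a diffusion with generator $\partial_r(r^{3-2H}\partial_r)$, which explodes precisely when $H<\frac12$.

We prove this threshold in three settings.
\begin{enumerate}
\item On a flat two-dimensional torus, for \emph{all} smooth data (Theorem \ref{thm:all}). The noise is \eqref{eq:intro} with $\alpha=\beta=1$ and the last term replaced by its spatial mean. For $H<\frac12$ and $f\ne0$, every solution explodes almost surely.
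\item For \eqref{eq:intro} itself on $\bT^2$ and $\bT^3$, with any $\alpha\beta>0$ and shear data (Theorem \ref{thm:local}). Thus the energy bound of \cite{HLN1} is destroyed by arbitrarily small perturbations of order zero.
\item For the Lie noise on the unit tangent bundle of a closed hyperbolic surface (Theorem \ref{thm:lie}). Thus no energy estimate for the three-dimensional model of \cite{HLN2} holds on all closed manifolds, even almost surely.
\end{enumerate}
All these solutions are global without the noise, so here the noise causes the singularity. This contrasts with the regularization by Brownian transport noise proved by Agresti \cite{Ag}. We know of no earlier example of explosion with positive probability for the viscous incompressible equations under a spatially smooth, linear Gaussian noise.

The closest earlier work is finite-dimensional. A superlinear rotational drift can produce explosion for specially chosen H\"older drivers, or for initial points that depend on the Brownian path \cite{CHJ,RS,LY,CES}. Here the datum is deterministic and the driver is typical. That the action of an oscillator diffuses at a rate set by the spectral density of the noise is known from formal averaging \cite{Ma} and from limit theorems \cite{GILN}; see \cite{HL} for related diffusion limits. To prove explosion we need estimates that can be chained over infinitely many scales, although $B$ has memory and its effect feeds back into the frequency. We obtain them with the perturbed test function method \cite{Kus}, using a corrector that is an explicit Wiener integral. The passage to all data uses Arnold's energy--enstrophy functional \cite{AK}, in the spirit of \cite{Mar}.

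Section \ref{s:setting} formulates the equation and states the results. Section \ref{s:reduced} analyzes a perturbed version of \eqref{eq:top}. Section \ref{s:proofs} deduces the main results. The local theory and the Gaussian estimates are proved in the appendix.

\section{Mathematical framework and main results}\label{s:setting}

\subsection{Notation and definitions}

Let $M$ be a closed Riemannian manifold of dimension $d\in\{2,3\}$. We write $\Delta\le0$ for the Hodge Laplacian on vector fields and $P$ for the Leray projection, which commutes with $\Delta$. The space $\bH^s$ consists of the divergence-free fields with $|u|_s:=|(1-\Delta)^{s/2}u|_{L^2}<\infty$, and $\bH^\infty=\bigcap_s\bH^s$. On a torus these spaces contain the constant fields, and $\langle\cdot\rangle$ denotes the spatial mean.

Our noise operators have the form $\cA=P(\nabla_\sigma+\mathcal C)$, where $\sigma\in\bH^\infty$ and $\mathcal C$ is a smooth matrix field plus a smoothing operator. The principal symbol of $\nabla_\sigma$ is scalar and imaginary. Hence $|(\cA u,u)_s|\le C_s|u|_s^2$, and $[\Delta,\cA]$ is bounded from $\bH^{s+1}$ to $\bH^{s-1}$. In particular, $\cA$ generates a group $S(z)$, $z\in\bR$, with norm at most $e^{C_s|z|}$ on each $\bH^s$.

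\subsection{Fractional Brownian motion}

Let $W$ be a two-sided Brownian motion, with the usual filtration generated by its past increments. Fix $H\in(0,1)$ and any intensity $c\ne0$. Following \cite{MVN}, set
\begin{equation}\label{eq:mvn}
B_t=\int_{\bR}\big[K(t-v)-K(-v)\big]\,dW_v,\qquad K(u)=c\,u^{H-\frac12}\mathbf 1_{u>0}.
\end{equation}
Suppose that $\varphi(0)=0$ and $\varphi'\in C_c^\infty(\bR)$. Then $\varphi$ lies in the Cameron--Martin space of $B$, and its squared norm $\|\varphi\|^2$ is a constant multiple of $\int|\widehat{\varphi'}(\omega)|^2|\omega|^{2H-1}d\omega$. This norm is unchanged when $\varphi'$ is translated. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, for every measurable set of paths $\mathcal E$,
\begin{equation}\label{eq:cm}
\bP(B\in\mathcal E)\ge e^{-\|\varphi\|^2}\,\bP(B+\varphi\in\mathcal E)^2 .
\end{equation}

\subsection{Formulation of the equation}

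Given $\nu>0$ and a force $F\in\bH^\infty$, we consider
\begin{equation}\label{eq:NS}
du=\cD(u)\,dt+\cA u\circ dB,\qquad \cD(u):=\nu\Delta u-P\nabla_uu+F .
\end{equation}
Since the driver is scalar, we can use the transformation of Doss and Sussmann \cite{Do,Su} for every $H$.

\begin{definition}\label{def:sol}
Let $z$ be a continuous real path with $z_0=0$. A solution of \eqref{eq:NS} with driver $z$ on $[0,T)$ is a map $u$ such that $v_t=S(-z_t)u_t$ belongs to $C^1([0,T);\bH^\infty)$ and $\dot v_t=S(-z_t)\cD(u_t)$.
\end{definition}

For smooth $z$ this is the classical equation, and for $H=\frac12$ it is the Stratonovich equation. For $H\in(\frac13,\frac12]$ it is also a solution in the rough path sense of \cite{HLN1}. Indeed, with $B_{st}=B_t-B_s$, Taylor's formula for $S$ gives
\[
u_t-u_s=\int_s^t\cD(u_\tau)\,d\tau+\Big(B_{st}\cA+\tfrac12B_{st}^2\cA^2\Big)u_s+u^\natural_{st},
\]
where $u^\natural_{st}=O(|t-s|^{3/p})$ locally in $[0,T)$, for every $p\in(\frac1H,3)$.

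\begin{proposition}\label{prop:lwp}
For every $u_0\in\bH^\infty$ and every continuous driver there is a unique maximal solution, with lifetime $T^*\in(0,\infty]$. It is a measurable, non-anticipating function of the driver. If $T^*<\infty$, then $\int_0^{T^*}|u_t|_{L^\infty}^2dt=\infty$.
\end{proposition}

The proof is standard and is given in Appendix \ref{a:lwp}.

\subsection{Main results}

In the first two results $M$ is a flat torus of period $2\pi$ in the last variable, and
\[
\sigma=\sin(x_d)\,e_1,\qquad F=fe_d,\qquad U(u)=\langle u^d\rangle,\qquad b(u)=2\langle u^1e^{-ix_d}\rangle .
\]
Here $f\in\bR$, $U$ is the mean speed, and $b$ is the amplitude of the first shear mode.

\begin{theorem}\label{thm:all}
Let $M=(\bR/L\bZ)\times(\bR/2\pi\bZ)$ with $0<L<2\pi$, and let
\begin{equation}\label{eq:A1}
\cA u=P\big[(\sigma\cdot\nabla)u+(u\cdot\nabla)\sigma\big]+\big\langle(\nabla\sigma)^Tu\big\rangle .
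\end{equation}
For every $\nu>0$ and every $u_0\in\bH^\infty$, the following hold.
\begin{enumerate}
\item[(i)] If $H\ge\frac12$, then $T^*=\infty$ almost surely.
\item[(ii)] If $H<\frac12$, then $\lim_{t\uparrow T^*}|u_t|_0=\infty$ almost surely on $\{T^*<\infty\}$. If in addition $(U(u_0),\Re b(u_0))\ne(0,0)$, then $\bP(T^*\le T)>0$ for every $T>0$.
\item[(iii)] If $H<\frac12$ and $\delta>0$, the solution with datum $u_0+Re_d$ satisfies
\[
\bP\big(T^*\le R^{-(1-2H)+\delta}\big)\to1\qquad\text{as }R\to\infty .
\]
\item[(iv)] If $H<\frac12$ and $f\ne0$, then $T^*<\infty$ almost surely.
\end{enumerate}
\end{theorem}

The last term of \eqref{eq:A1} is the change of total momentum produced by Lie noise; compare \cite{HLN2}. In the next two results, the noise is the Leray projection of a differential operator.

\begin{theorem}\label{thm:local}
Let $M=\bR^d/(2\pi\bZ)^d$ with $d\in\{2,3\}$, let $\alpha\beta>0$, and let
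\[
\cA u=P\big[(\sigma\cdot\nabla)u+\alpha\,(u\cdot\nabla)\sigma+\beta\,(\nabla\sigma)^Tu\big].
\]
Then (i)--(iv) hold for every $\nu>0$ and every datum $u_0=\Re(be^{ix_d})e_1+Ue_d$ with $b\in\bC$, $U\in\bR$.
\end{theorem}

Now let $M$ be the unit tangent bundle of a closed oriented surface of curvature $-1$, with the Sasaki metric. It has a global orthonormal frame of divergence-free fields $e_1,e_2,e_3$, where $e_1$ generates the geodesic flow and $e_3$ rotates the fibres. The structure equations \cite{ST} read
\begin{equation}\label{eq:frame}
[e_2,e_3]=e_1,\qquad[e_3,e_1]=e_2,\qquad[e_1,e_2]=-e_3 .
\end{equation}

\begin{theorem}\label{thm:lie}
On this manifold let $F=0$, $\sigma=e_1$, and let $\cA u=P(\mathcal L_\sigma u^\flat)^\sharp=P[\nabla_\sigma u+(\nabla\sigma)^Tu]$ be the Lie noise. Then (i)--(iii) hold for every $\nu>0$ and every datum $u_0=\sum_ia_ie_i$ with $a\in\bR^3$. The condition in (ii) becomes $(a_2,a_3)\ne(0,0)$.
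\end{theorem}

\begin{remark}
The limits of these results should be noted. The solutions explode by gaining energy at a fixed wavelength, not by concentrating it, so the results say nothing about the deterministic regularity problem. Theorems \ref{thm:local} and \ref{thm:lie} concern finite-dimensional families of data, and we do not prove stability outside those families. We also do not decide whether the Lie noise causes explosion with positive probability on the flat torus $\bT^3$.
\end{remark}

\section{A priori estimates for a reduced system}\label{s:reduced}

\subsection{The reduced system}

For $m=(w,r)\in\bC\times\bR\simeq\bR^3$, set
\[
E(m)=(-irw,0),\qquad Nm=(r,\Re w),\qquad h(m)=|w|^2-r^2,\qquad \mathsf d(m)=\max_\pm|r\pm\Re w| .
\]
The group $e^{zN}$ fixes $\Im w$ and multiplies $r\pm\Re w$ by $e^{\pm z}$. The flows of $E$ and $N$ both preserve $h$, and $m\cdot E(m)=0$. We write $m^{(3)}=r$ for the last component.

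\begin{definition}\label{def:red}
A \emph{reduced system} with constant $C_*$ assigns to each continuous driver $z$ a lifetime $T^*>0$ and continuous paths $m,g:[0,T^*)\to\bC\times\bR$, in a measurable and non-anticipating way, such that
\begin{gather}
\frac{d}{dt}\big(e^{-z_tN}m_t\big)=e^{-z_tN}\big(E(m_t)+g_t\big),\label{eq:red}\\
|g_t|\le C_*(1+|m_t|),\qquad h(m_t)\le C_*,\label{eq:redb}
\end{gather}
and $m$ is unbounded on $[0,T^*)$ whenever $T^*<\infty$.
\end{definition}

By \eqref{eq:redb}, $|m|^2\le2r^2+C_*$. The map $(w,r)\mapsto(-\bar w,-r)$ commutes with $E$ and $N$ and preserves $h$, so the two signs of $r$ play the same role. Unless stated otherwise the driver is $B$, and we set
\[
\gamma=1-2H .
\]

\begin{proposition}\label{prop:red}
Consider a reduced system.
\begin{enumerate}
\item[(a)] If $H\ge\frac12$, then $T^*=\infty$ almost surely.
\item[(b)] Let $H<\frac12$. Then $|r_t|\to\infty$ as $t\uparrow T^*$, almost surely on $\{T^*<\infty\}$. For every $\delta>0$,
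\[
\bP\big(T^*>t_0+R^{\delta-\gamma},\ |r_{t_0}|\ge R\big)\to0\qquad\text{as }R\to\infty,
\]
uniformly over $t_0\ge0$ and over reduced systems with the same $C_*$.
\item[(c)] Let $H<\frac12$ and $q,\Lambda,\delta,T>0$. There is $q'>0$ such that, for every $t_0\ge0$,
\[
\bP\big(t_0<T^*,\ |m_{t_0}|\le\Lambda,\ \mathsf d(m_{t_0})\ge\delta\big)\ge q
\quad\Longrightarrow\quad\bP(t_0<T^*\le t_0+T)\ge q' .
\]
\item[(d)] If $H<\frac12$ and $g^{(3)}$ is a nonzero constant $f$, then $T^*<\infty$ almost surely.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition.

\subsection{The corrector}

Let $H\ne\frac12$. We study the system when $|m|$ is near a large number $R$. Fix a small $\eta>0$, and put
\[
\eps=R^{-H},\qquad\Theta=R^\eta,\qquad I=\big[\tfrac1{2\Theta},2\Theta\big].
\]
We write $X\lesssim_\Theta Y$, or $X=O_\Theta(Y)$, if $|X|\le C\Theta^CY$ with $C$ independent of $R$ and $\eta$. Only finitely many such constants occur. We may therefore take $\eta$ so small that every factor $C\Theta^C$ is negligible against the fixed negative powers of $R$ that appear below. After that, $R$ is taken large.

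We use the fast time $s=Rt$ and the Brownian motion $\widetilde W_s=R^{1/2}W_{s/R}$. Choose a smooth $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Split $K=K_1+K_2$ with $K_1=\chi K$, and define the stationary processes
\[
x_s=\int_{-\infty}^sK_1(s-v)\,d\widetilde W_v,\qquad y_s=\int_{-\infty}^sK_2'(s-v)\,d\widetilde W_v .
\]
By \eqref{eq:mvn}, $s\mapsto B_{s/R}-\eps x_s$ is $C^1$, with derivative $\eps y_s$. Hence
\[
n_s=(\zeta_s,\rho_s):=R^{-1}e^{-\eps x_sN}m_{s/R}
\]
is an adapted $C^1$ path. By \eqref{eq:red}, $n'=e^{-\eps xN}E(e^{\eps xN}n)+\eps yNn+\tilde g$, where $\tilde g=R^{-2}e^{-\eps xN}g$. With $\varrho=\rho\cosh(\eps x)+\Re\zeta\,\sinh(\eps x)$, this reads
\begin{equation}\label{eq:n}
\begin{aligned}
\zeta'&=-i\varrho\,\big(\zeta\cosh(\eps x)+\rho\sinh(\eps x)\big)+\eps y\rho+\tilde g^{(1)}+i\tilde g^{(2)},\\
\rho'&=-\varrho\,\sinh(\eps x)\Im\zeta+\eps y\Re\zeta+\tilde g^{(3)} .
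\end{aligned}
\end{equation}
The term of order $\eps$ in $\rho'$ is $\eps\Re(a\zeta)$, where
\[
a_s(\rho)=i\rho x_s+y_s=\int_{-\infty}^s\kappa_\rho(s-v)\,d\widetilde W_v,\qquad\kappa_\rho=i\rho K_1+K_2' .
\]
To remove it we define, for $\rho>0$ and $u\ge0$,
\[
k_\rho(u)=\int_0^\infty e^{-i\rho v}\kappa_\rho(u+v)\,dv,\qquad
\xi_s(\rho)=\int_{-\infty}^sk_\rho(s-v)\,d\widetilde W_v .
\]
The first integral converges as an improper integral. Thus $\xi$ is the predicted future forcing at frequency $\rho$.

\begin{lemma}\label{lem:xi}
The field $\xi$ is smooth in $\rho$ and satisfies
\begin{equation}\label{eq:xi}
d\xi=(i\rho\xi-a)\,ds+k_\rho(0)\,d\widetilde W .
\end{equation}
There is $c_0>0$, depending only on $H$ and $c$, such that
\begin{equation}\label{eq:fd}
2\,\bE\Re(\xi\bar a)=|k_\rho(0)|^2=c_0\rho^{\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|K_2^{(l)}(u)|\le C_l(1+u)^{H-\frac12-l}$. Integrating by parts $j+1$ times,
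\[
\int_0^\infty e^{-i\rho v}K_2'(u+v)\,dv=\sum_{l=1}^{j+1}\frac{K_2^{(l)}(u)}{(i\rho)^l}+\frac1{(i\rho)^{j+1}}\int_0^\infty e^{-i\rho v}K_2^{(j+2)}(u+v)\,dv .
\]
The right-hand side can be differentiated $j$ times in $\rho$. Since $K_1$ is integrable and compactly supported, we obtain, for each fixed $j$,
\begin{equation}\label{eq:kbound}
|\partial_\rho^jk_\rho(u)|\lesssim_\Theta(1+u)^{H-\frac32},\qquad\rho\in I .
\end{equation}
Moreover, $k_\rho'=i\rho k_\rho-\kappa_\rho\in L^2(\bR_+)$. The stochastic Fubini theorem gives \eqref{eq:xi}. Since $(|k_\rho|^2)'=-2\Re(k_\rho\bar\kappa_\rho)$, It\^o's isometry gives the first equality in \eqref{eq:fd}. Finally, for $\Re\lambda>0$,
\[
\int_0^\infty e^{-\lambda v}(\lambda K_1+K_2')\,dv=\lambda\int_0^\infty e^{-\lambda v}K\,dv=c'\lambda^{\frac12-H},\qquad c'=c\int_0^\infty e^{-v}v^{H-\frac12}dv .
\]
Letting $\lambda\to i\rho$ yields $k_\rho(0)=c'(i\rho)^{\frac12-H}$.
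\end{proof}

We use one of two test functions $V$. If $H<\frac12$, we take $V(\rho)=\rho^{-\gamma}/\gamma$ and use it only while $\rho\in I$. If $H>\frac12$, we take a fixed smooth $V$ on $\bR$ with $V=0$ on $(-\infty,\frac14]$ and $V=1$ on $[\frac12,\infty)$. In both cases $V'\xi$ is needed only for $\rho\in I$. Define
\begin{equation}\label{eq:Q}
\begin{gathered}
Q_s(\zeta,\rho)=\rho\,\Gamma_s+\tfrac12|\zeta|^2\partial_\rho\Gamma_s+\Re\big(\zeta^2\widetilde\Gamma_s\big),\\
\Gamma=V'\Re(\xi\bar a),\qquad\widetilde\Gamma=\tfrac i2V'x(x-\xi)+\tfrac12a\,\partial_\rho(V'\xi).
\end{gathered}
\end{equation}
If $H<\frac12$, then $\bE\Gamma=-c_0/(2\rho)$ by \eqref{eq:fd}. The first two terms of $Q$ therefore have mean
\begin{equation}\label{eq:Qbar}
\overline Q(\zeta,\rho)=-\frac{c_0}2+\frac{c_0|\zeta|^2}{4\rho^2}.
\end{equation}
The next lemma involves only the noise. It is proved in Appendix \ref{a:gauss}.

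\begin{lemma}\label{lem:gauss}
Fix $T\ge1$, and let $\ell=\eps^{-1/4}$. For all large $R$ and all $t_0\ge0$ there is an event $\cG$ with $\bP(\cG^c)\le R^{-1}$ on which the following hold.
\begin{enumerate}
\item[(1)] For $s\in[Rt_0,R(t_0+T)]$ and $\rho\in I$, we have $|x_s|+|y_s|+\sum_{j\le2}|\partial_\rho^j\xi_s(\rho)|\lesssim_\Theta1$.
\item[(2)] Let $H<\frac12$. For every block $J=[s_J,s_J+\ell]\subset[Rt_0,R(t_0+T)]$ with $s_J\in\ell\bZ$, every $\rho\in I$ and every $|\zeta|\le5\Theta$,
\[
\frac1\ell\int_JQ_s\big(e^{-i\rho(s-s_J)}\zeta,\rho\big)\,ds=\overline Q(\zeta,\rho)+O_\Theta(\ell^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ito}
Consider a stochastic interval on which $|n|\le5\Theta$, and on which $\rho\in I$ if $H<\frac12$. There,
\begin{equation}\label{eq:ito}
d\big[V(\rho)+\eps V'(\rho)\Re(\xi(\rho)\zeta)\big]=d\mathcal M+\big[\eps^2Q_s(n_s)+V'(\rho)\tilde g^{(3)}+\mathcal R_s\big]\,ds,
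\end{equation}
where $d\mathcal M=\eps V'(\rho)\Re(k_\rho(0)\zeta)\,d\widetilde W$. On $\cG$, and at the times covered by Lemma \ref{lem:gauss}, we have $|\mathcal R_s|\lesssim_\Theta\eps^3+\eps R^{-1}$.
\end{lemma}

\begin{proof}
Since $n$ has finite variation, the It\^o--Wentzell formula \cite[Section 3.3]{Kun} has no covariation terms. By \eqref{eq:xi}, the drift of the left-hand side is
\[
V'\rho'+\eps V'\Re\big((i\rho\xi-a)\zeta+\xi\zeta'\big)+\eps\rho'\Re\big(\zeta\,\partial_\rho(V'\xi)\big).
\]
On $\cG$ we have $|\tilde g|\lesssim_\Theta R^{-1}$, and expanding \eqref{eq:n} gives
\begin{equation}\label{eq:exp}
\begin{aligned}
\rho'&=\eps\Re(a\zeta)-\eps^2x^2\Re\zeta\Im\zeta+\tilde g^{(3)}+O_\Theta(\eps^3),\\
\zeta'&=-i\rho\zeta+\eps\big[y\rho-ix(\zeta\Re\zeta+\rho^2)\big]+O_\Theta(\eps^2+R^{-1}).
\end{aligned}
\end{equation}
The terms of order $\eps$ in the drift cancel. The coefficient of $\eps^2$ is
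\[
-V'x^2\Re\zeta\Im\zeta+V'\Re\big(\xi\,[y\rho-ix(\zeta\Re\zeta+\rho^2)]\big)+\Re(a\zeta)\Re\big(\zeta\,\partial_\rho(V'\xi)\big).
\]
Substitute $2\zeta\Re\zeta=|\zeta|^2+\zeta^2$ and $2\Re(a\zeta)\Re(a_1\zeta)=|\zeta|^2\Re(\bar aa_1)+\Re(aa_1\zeta^2)$, with $a_1=\partial_\rho(V'\xi)$. Since $\bar a=y-i\rho x$ and $\partial_\rho\bar a=-ix$, the result is \eqref{eq:Q}.
\end{proof}

\subsection{Explosion from large states}

In this subsection $H<\frac12$. The next lemma carries the amplitude from $R$ to $R^{1+\eta}$.

\begin{lemma}\label{lem:step}
Fix $T\ge2$, and let $R$ be large, depending only on $H,c,C_*,\eta,T$. Let $t_0\ge0$, let $\tau$ be a stopping time, and set
\[
D=\{t_0\le\tau\le t_0+T-1,\ \tau<T^*,\ R\le|r_\tau|<R\Theta\}.
\]
On $D$, outside an event of probability at most $C\Theta^{-\gamma/2}$, the process $|r|$ reaches $R\Theta$ by time $\tau+R^{\eta-\gamma}$, and stays above $R/\Theta$ until then.
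\end{lemma}

\begin{proof}
By symmetry we may assume $r_\tau>0$. Let $\tau'$ be the first time after $\tau$ at which $r$ leaves $(R/\Theta,R\Theta)$. As $m$ is bounded before $\tau'$, the lifetime cannot end before $\tau'$. Put $s_1=R\tau$. Let $s_2$ be the minimum of $R\tau'$, of $s_1+R$, and of the first time after $s_1$ at which $\rho\notin\operatorname{int}I$ or $|n|\ge5\Theta$. Let $\mathcal M$ be the local martingale of Lemma \ref{lem:ito}, started from $0$ at $s_1$ on $D$ and stopped at $s_2$. Off $D$ we set $\mathcal M=0$.

We first argue pathwise on $D\cap\cG$. On $[s_1,s_2]$ we have $|n-m/R|\lesssim_\Theta\eps$, so the third time in the definition of $s_2$ is not attained. Also $|\zeta|^2=\rho^2+h(m)/R^2\le\frac32\rho^2$. By \eqref{eq:Qbar},
\[
\overline Q(n_s)\le-c_0/8 .
\]
Let $J\subset[s_1,s_2]$ be one of the blocks of Lemma \ref{lem:gauss}. By \eqref{eq:exp} and $R^{-1}\le\eps$, for $s\in J$,
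\[
|\rho_s-\rho_{s_J}|\lesssim_\Theta\eps\ell,\qquad\big|\zeta_s-e^{-i\rho_{s_J}(s-s_J)}\zeta_{s_J}\big|\lesssim_\Theta\eps\ell^2=\eps^{1/2}.
\]
By Lemma \ref{lem:gauss}(1), $Q_s$ is bounded and Lipschitz on $\{\rho\in I,\ |\zeta|\le5\Theta\}$, with constants $O_\Theta(1)$. Lemma \ref{lem:gauss}(2) then gives $\int_JQ_s(n_s)\,ds\le-c_0\ell/9$. Summing over blocks, and bounding the two incomplete ones trivially,
\[
\int_{s_1}^sQ_v(n_v)\,dv\le-\frac{c_0}9(s-s_1)+O_\Theta(\ell),\qquad s\in[s_1,s_2].
\]
The other drift terms in \eqref{eq:ito} are $O_\Theta(\eps^3+R^{-1})=\eps^2O_\Theta(\eps+R^{-\gamma})$. The corrector is $O_\Theta(\eps)$, and $V(\rho_{s_1})\le1/\gamma+O_\Theta(\eps)$. Therefore
\begin{equation}\label{eq:lyap}
0\le V(\rho_s)+\frac{c_0}{10}\eps^2(s-s_1)\le\frac2\gamma+\mathcal M_s,\qquad s\in[s_1,s_2].
\end{equation}

The event $\cG$ is not adapted, so we proceed as follows. Let $\mathcal M^\dagger$ be $\mathcal M$ stopped when it hits $-3/\gamma$. Then $\mathcal M^\dagger+3/\gamma$ is a nonnegative local martingale, so
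\[
\bP\big(\sup\mathcal M^\dagger\ge\Theta^{\gamma/2}\big)\le3\gamma^{-1}\Theta^{-\gamma/2}.
\]
On $D\cap\cG$, \eqref{eq:lyap} shows that $\mathcal M^\dagger=\mathcal M$. Hence on $D$, outside an event of probability $R^{-1}+3\gamma^{-1}\Theta^{-\gamma/2}$, we have
\[
V(\rho_{s_2})+\frac{c_0}{10}\eps^2(s_2-s_1)\le2\Theta^{\gamma/2}.
\]
This gives $(s_2-s_1)/R\le C\Theta^{\gamma/2}R^{-\gamma}\le R^{\eta-\gamma}<1$, and thus $s_2=R\tau'$. An exit through $R/\Theta$ would give $V(\rho_{s_2})\ge\Theta^\gamma/(2\gamma)$, which is too large. So $r_{\tau'}=R\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}(b)]
We may assume $\eta<\delta<\gamma$. Set $R_j=R^{(1+\eta)^j}$, and let $\tau_j$ be the first time $t\ge t_0$ at which $|r_t|\ge R_j$. Apply Lemma \ref{lem:step} to $R_j$ and $\tau_j$, with $T=2$. If already $|r_{\tau_j}|\ge R_{j+1}$, then $\tau_{j+1}=\tau_j$. The exceptional probabilities sum to $O(R^{-\eta\gamma/2})$. Outside the exceptional events, $|r_{t_0}|\ge R$ implies by induction that
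\[
\tau_j\le t_0+\sum_{i\ge0}R_i^{\eta-\gamma}\le t_0+R^{\delta-\gamma}\qquad\text{for all }j .
\]
Since $|r_{\tau_j}|\to\infty$, this bounds $T^*$.

For the first claim take $t_0=0$ and any integer $T\ge2$. On $\{T^*\le T-1\}$ we have $\tau_j\uparrow T^*$. By the Borel--Cantelli lemma, almost surely on this event, $|r|\ge R_j^{1-\eta}$ on $[\tau_j,\tau_{j+1}]$ for all large $j$.
\end{proof}

This proof uses \eqref{eq:red} only at times $t\ge t_0$. It therefore also applies to the driver $B+\varphi$, if $\varphi$ is deterministic and constant after $t_0$.

\subsection{Reaching large states}

We need an elementary short-time bound. Suppose that $t_0<T^*$, $|m_{t_0}|\le\Lambda$, and $|z_t-z_{t_0}|\le Z$ on $[t_0,t_0+\theta]$. By \eqref{eq:red} and \eqref{eq:redb}, if $\theta$ is small in terms of $\Lambda,Z,C_*$, then $T^*>t_0+\theta$ and
\begin{equation}\label{eq:short}
\big|e^{-(z_t-z_{t_0})N}m_t-m_{t_0}\big|\le C(\Lambda,Z,C_*)\,\theta\le1,\qquad t\in[t_0,t_0+\theta].
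\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:red}(c)]
For one choice of sign, the event
\[
D=\{t_0<T^*,\ |m_{t_0}|\le\Lambda,\ |r_{t_0}\pm\Re w_{t_0}|\ge\delta\}
\]
has probability at least $q/2$. By (b), choose $R$ such that $R^{-\gamma/2}\le T/2$ and the probability in (b), with exponent $-\gamma/2$, is at most $q/8$. Next choose $Z$ so large that $|(e^{\pm ZN}m_{t_0})^{(3)}|\ge2R$ on $D$. This is possible because
\[
(e^{\pm ZN}m)^{(3)}=\tfrac12e^Z(r\pm\Re w)+\tfrac12e^{-Z}(r\mp\Re w).
\]
Let $\varphi(t)=\pm Z\,[1-\chi(1+(t-t_0)/\theta)]$. It vanishes before $t_0$ and equals $\pm Z$ after $t_0+\theta$. The system driven by $B+\varphi$ agrees with the original one up to time $t_0$.

Take $\theta\le T/2$ small. By \eqref{eq:short} and the continuity of $B$, on $D$ and outside an event of probability $q/8$, the shifted system satisfies $|r_{t_0+\theta}|\ge R$. Applying (b) at time $t_0+\theta$, its lifetime lies in $(t_0,t_0+T]$ with probability at least $q/4$. The numbers $R,Z,\theta$ and $\|\varphi\|$ do not depend on $t_0$. Now \eqref{eq:cm} gives the claim, with $q'=e^{-\|\varphi\|^2}q^2/16$.
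\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}(d)]
Suppose that $q=\bP(T^*=\infty)>0$. By (b), there is $\Lambda$ such that $\bP(T^*=\infty,\ |m_t|>\Lambda)\le q/4$ for all $t$. Let $\mu\in(0,1]$ be small. Choose $\theta\in(0,1]$ so small that \eqref{eq:short} holds with $Z=1$, and that the event
\[
\Omega_t=\Big\{T^*=\infty,\ |m_t|\le\Lambda,\ \sup_{t'\in[t,t+\theta]}|B_{t'}-B_t|\le\mu\Big\}
\]
has probability at least $q/2$ for every $t$.

On $\Omega_t$, consider $v_{t'}=e^{-(B_{t'}-B_t)N}m_{t'}$ for $t'\in[t,t+\theta]$. Since $(E(m)+g)^{(3)}=f$, we have $|\dot v^{(3)}-f|\le C(\Lambda)\mu$. This is at most $|f|/2$ if $\mu$ is small. Hence $|v^{(3)}|\ge|f|\theta/4$ at one of the times $t$ and $t+\theta$. At that time, $\mathsf d(m)\ge|f|\theta/12$ and $|m|\le3(\Lambda+1)$.

So the hypothesis of (c) holds, with probability $q/4$, at one of these two deterministic times. It follows that $\bP(t<T^*\le t+2)\ge q'>0$ for every $t\ge0$. Summing over $t=0,2,4,\dots$ gives a contradiction.
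\end{proof}

\subsection{Absence of explosion}

\begin{proof}[Proof of Proposition \ref{prop:red}(a)]
If $H=\frac12$, It\^o's formula gives
\[
dm=\big(E(m)+g+\tfrac{c^2}2N^2m\big)\,dt+Nm\,dB .
\]
Since $m\cdot E(m)=0$, the Burkholder--Davis--Gundy and Gronwall inequalities give $\bE\sup_{t<T\wedge T^*}|m_t|^2<\infty$ for every $T$. Thus $T^*=\infty$.

Let $H>\frac12$. It suffices to show that $\bP(t_0<T^*\le t_0+\theta)=0$ for all $t_0\ge0$, where $\theta\le1$ depends only on $C_*$. Let $\tau_R$ be the first time after $t_0$ at which $|r|=R$. If $t_0<T^*\le t_0+\theta$, then for all large $R$ the event
\[
D_R=\{t_0<T^*,\ |r_{t_0}|\le R/8,\ \tau_R\le t_0+\theta\}
\]
occurs. By Fatou's lemma we only need $\bP(D_R)\to0$. By symmetry we may restrict to $r_{\tau_R}=R$.

Let $\mathcal M$ start from $0$ at $Rt_0$ and be stopped at $R(t_0+\theta)$, at $R\tau_R$, or when $|n|\ge4$. Its quadratic variation is at most $C\eps^2R=CR^{1-2H}$. On $D_R\cap\cG$ we have $|n|\le3$ and $|\tilde g|\le CC_*R^{-1}$ until $R\tau_R$, while $V(\rho)$ moves from $0$ to $1$. Lemmas \ref{lem:gauss}(1) and \ref{lem:ito} give
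\[
1\le\sup|\mathcal M|+CC_*\theta+O_\Theta(\eps+R^{1-2H}).
\]
Choose $\theta$ with $CC_*\theta\le\frac14$. For large $R$, this forces $\sup|\mathcal M|\ge\frac12$. By Doob's inequality, $\bP(D_R)\le C(R^{-1}+R^{1-2H})\to0$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

In each setting we find a linear map $\pi:u\mapsto m=(w,r)$, bounded on $L^2$, and a number $\lambda>0$ such that
\begin{equation}\label{eq:inter}
\pi\cA u=\lambda N\pi u,\qquad\pi\cD(u)=E(\pi u)+g .
\end{equation}
The first identity gives $\pi S(z)=e^{\lambda zN}\pi$. By Definition \ref{def:sol}, $m_t=\pi u_t$ then solves \eqref{eq:red} with driver $\lambda B$, which is again of the form \eqref{eq:mvn}.

Suppose that $m$ is a reduced system with the same lifetime as $u$. Then (i) is Proposition \ref{prop:red}(a), and (ii) follows from (b) and from (c) with $t_0=0$. Claim (iii) follows from (b), provided $C_*$ does not depend on $R$. Claim (iv) is (d). It remains to check \eqref{eq:inter} and Definition \ref{def:red}.

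\subsection{All data in two dimensions, proof of Theorem \ref{thm:all}}

Decompose $u=\langle u\rangle+\Re(be^{ix_2})e_1+u^\perp$. Since $L<2\pi$, the only wave vectors with $0<|k|\le1$ are $(0,\pm1)$. Consequently,
\[
\cZ(u):=|\nabla u|_{L^2}^2-|u-\langle u\rangle|_{L^2}^2=\sum_{k\ne0}(|k|^2-1)|\hat u_k|^2
\]
is comparable to $|u^\perp|_1^2$.

\begin{lemma}\label{lem:arnold}
For every continuous driver and all $t<T^*$,
\[
|u_t^\perp|_1^2+\nu\int_0^t|u^\perp_{t'}|_2^2\,dt'\le C_L\,\cZ(u_0).
\]
\end{lemma}

\begin{proof}
Write $u-\langle u\rangle=(-\partial_2\psi,\partial_1\psi)$ with $\langle\psi\rangle=0$, and let $\omega=\curl u=\Delta\psi$. Then $\cZ=\int(\omega+\psi)\omega$, and its derivative in a direction $\phi$ is $2\int(\omega+\psi)\curl\phi$. Since $\curl\sigma=-\cos x_2$,
\[
\curl\cA u=\sigma\cdot\nabla\omega+u\cdot\nabla\curl\sigma=\sin x_2\,\partial_1(\omega+\psi)+U\sin x_2 .
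\]
Both terms are orthogonal to $\omega+\psi=(\Delta+1)\psi$. Hence $\cZ$ is invariant under $S(z)$. So $\cZ(u_t)=\cZ(v_t)$ is differentiable, with derivative $D\cZ(u_t)\cD(u_t)$. The convective term conserves energy, enstrophy and mean, and the force changes only the mean. Therefore
\[
\frac d{dt}\cZ(u_t)=-2\nu\sum_{k\ne0}|k|^2(|k|^2-1)|\hat u_k|^2,
\]
which proves the lemma.
\end{proof}

The fields $e_2$ and $e^{-ix_2}e_1$ are divergence-free, so $P$ does not affect $U$ or $b$. A direct computation gives
\[
b(\cA u)=2\langle u^2\cos x_2\,e^{-ix_2}\rangle=U,\qquad U(\cA u)=\langle u^1\cos x_2\rangle=\tfrac12\Re b .
\]
In the first identity we used incompressibility: the $x_1$-average of $u^2$ is the constant $U$. For the same reason,
\[
b\big((u\cdot\nabla)u\big)=2i\langle u^1u^2e^{-ix_2}\rangle=iUb+2i\langle u^{\perp,1}u^{\perp,2}e^{-ix_2}\rangle .
\]
Thus \eqref{eq:inter} holds with $w=b/\sqrt2$, $r=U$, $\lambda=1/\sqrt2$ and
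\[
g=(-\nu w+\phi_t,\,f),\qquad\phi_t=-\sqrt2\,i\,\langle u^{\perp,1}u^{\perp,2}e^{-ix_2}\rangle .
\]
By Lemma \ref{lem:arnold}, $|\phi_t|\le C\cZ(u_0)$, which gives the bound on $g$ in \eqref{eq:redb}. Since $E$ and $N$ preserve $h$,
\begin{equation}\label{eq:h}
\frac d{dt}h(m_t)=-2\nu|w|^2+2\Re(\bar w\phi_t)-2fr\le-\nu h(m_t)+\frac{|\phi_t|^2+f^2}\nu .
\end{equation}
This gives the bound on $h$. The constant $C_*$ can be chosen in terms of $\nu,f,L,\cZ(u_0)$ and $|b(u_0)|$ only. In particular, it does not change when $Re_2$ is added to $u_0$.

Finally, $\langle u^1\rangle$ is conserved. If $T^*<\infty$ and $m$ were bounded, Lemma \ref{lem:arnold} and the embedding $\bH^2\subset L^\infty$ would give $\int_0^{T^*}|u|_{L^\infty}^2dt<\infty$. This contradicts Proposition \ref{prop:lwp}. So $m$ is a reduced system, and the theorem follows. \qed

\subsection{Local noise on the torus, proof of Theorem \ref{thm:local}}

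Let $\cV$ be the space of fields $u=\Re(be^{ix_d})e_1+Ue_d$. For $u\in\cV$ we have $(\sigma\cdot\nabla)u=0$ and $(u\cdot\nabla)\sigma=U\cos(x_d)e_1$. The field $(\nabla\sigma)^Tu=\cos(x_d)u^1e_d$ is the sum of a gradient and its mean $\frac12\Re b\,e_d$. Also $(u\cdot\nabla)u=\Re(iUbe^{ix_d})e_1$. So $\cA$ and $\cD$ map $\cV$ into itself, and in the coordinates $(b,U)$,
\[
\cA(b,U)=\big(\alpha U,\tfrac\beta2\Re b\big),\qquad\cD(b,U)=\big(-(iU+\nu)b,\ f\big).
\]
Hence \eqref{eq:inter} holds on $\cV$ with
\[
\lambda=\sqrt{\alpha\beta/2},\qquad w=\frac{\beta b}{2\lambda},\qquad r=U,\qquad g=(-\nu w,f).
\]
The maximal solution of the resulting ordinary differential equation solves \eqref{eq:NS}, and is unbounded if its lifetime is finite. By Proposition \ref{prop:lwp} it is the maximal solution of \eqref{eq:NS}. The bound on $h$ follows from \eqref{eq:h} with $\phi=0$. \qed

\subsection{Lie noise, proof of Theorem \ref{thm:lie}}

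Orient $M$ by the frame. By \eqref{eq:frame},
\[
\curl e_1=-e_1,\qquad\curl e_2=-e_2,\qquad\curl e_3=e_3,
\]
and so $\Delta e_i=-e_i$. Let $\cV$ be the real span of the frame. For $u=\sum a_ie_i\in\cV$ and $v\in\cV$, the function $u^\flat(v)$ is constant. Cartan's formula then gives $(\mathcal L_vu^\flat)^\sharp=\curl u\times v\in\cV$. In particular, $P\nabla_uu=\curl u\times u$. In coordinates,
\[
\cA a=(0,a_3,a_2),\qquad\cD(a)=(2a_2a_3,\,-2a_1a_3,\,0)-\nu a .
\]
Thus \eqref{eq:inter} holds on $\cV$ with $w=2(a_2-ia_1)$, $r=2a_3$, $\lambda=1$ and $g=-\nu m$. Here $h(m_t)=e^{-2\nu t}h(m_0)\le|w_0|^2$. As in the previous proof, the solution of the ordinary differential equation is the maximal solution of \eqref{eq:NS}, and it defines a reduced system. \qed

\appendix

\section{Local solutions}\label{a:lwp}

\begin{proof}[Proof of Proposition \ref{prop:lwp}]
Fix an integer $s\ge0$. The derivative of $S(-z)\Delta S(z)$ in $z$ is $S(-z)[\Delta,\cA]S(z)$. Hence, for $|z|\le1$, the operator $S(-z)\Delta S(z)-\Delta$ has norm at most $C_s|z|$ from $\bH^{s+1}$ to $\bH^{s-1}$. There is therefore $Z_s>0$ such that
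\[
\big(S(-z)\Delta S(z)v,v\big)_s\le-\tfrac12|v|_{s+1}^2+|v|_s^2,\qquad|z|\le Z_s .
\]
Moreover, $|P\nabla_uu|_{s-1}\le C|u\otimes u|_{H^s}\le C|u|_{L^\infty}|u|_s$. Consider an interval starting at $t_0$ on which $|z_t-z_{t_0}|\le Z_s$, and put $v_t=S(z_{t_0}-z_t)u_t$. Then
\begin{equation}\label{eq:hs}
\frac d{dt}|v|_s^2+\frac\nu2|v|_{s+1}^2\le C\big(1+|u|_{L^\infty}^2\big)|v|_s^2+C .
\end{equation}
The spectral Galerkin approximations of the equation for $v$ obey the same bound. For $s\ge2$ we have $|u|_{L^\infty}\le C|v|_s$. Compactness then gives a local solution in $C_t\bH^s\cap L^2_t\bH^{s+1}$, on a time interval that depends only on $|u_{t_0}|_s$ and the modulus of continuity of $z$.

For two solutions $u$ and $\tilde u$, the same computation with $s=0$ gives
\[
\frac d{dt}|v-\tilde v|_0^2\le C\big(1+|u|_{L^\infty}^2+|\tilde u|_{L^\infty}^2\big)|v-\tilde v|_0^2 ,
\]
which proves uniqueness. Every bounded time interval splits into finitely many intervals on which \eqref{eq:hs} applies. So the $\bH^s$ solution continues as long as $\int|u|_{L^\infty}^2dt$ is finite. The lifetimes for all $s\ge2$ therefore coincide, and the equation shows that $v\in C^1([0,T^*);\bH^\infty)$. Measurability and non-anticipation follow from the Galerkin construction and uniqueness.
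\end{proof}

\section{Gaussian estimates}\label{a:gauss}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
All the processes involved are jointly stationary, so the estimates are uniform in $t_0$.

(1) Let $X_s(\rho)$ be one of $x_s$, $y_s$, or $\partial_\rho^j\xi_s(\rho)$ with $j\le2$. By \eqref{eq:mvn}, \eqref{eq:xi} and \eqref{eq:kbound}, for $|s-s'|\le1$ and $\rho,\rho'\in I$,
\[
\bE|X_s(\rho)|^2\lesssim_\Theta1,\qquad\bE|X_s(\rho)-X_{s'}(\rho')|^2\lesssim_\Theta|s-s'|^{\min(2H,1)}+|\rho-\rho'|^2 .
\]
By Gaussianity and Kolmogorov's criterion, the supremum of $|X|$ over a unit time interval and $\rho\in I$ has $p$-th moment at most $C_p\Theta^{Cp}$, with $C$ independent of $p$. By Markov's inequality and a union bound, $|X|$ exceeds $\Theta^{C+1}$ somewhere in the stated range with probability at most $C_pRT\,\Theta^{-p}$. This is $o(R^{-1})$ if $p>2/\eta$.

(2) By \eqref{eq:Q}, it suffices to bound the three block averages
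\[
\frac1\ell\int_J(\Gamma_s-\bE\Gamma)\,ds,\qquad
\frac1\ell\int_J(\partial_\rho\Gamma_s-\bE\partial_\rho\Gamma)\,ds,\qquad
\frac1\ell\int_Je^{-2i\rho(s-s_J)}\widetilde\Gamma_s\,ds,
\]
uniformly in $\rho\in I$. In the third, the mean $\bE\widetilde\Gamma$ does not depend on $s$, so it contributes $O_\Theta(\ell^{-1})$. After it is subtracted, each average is a field $Y(\rho)$ in the second Wiener chaos.

Since $H<\frac12$, the kernels $K_1$, $K_2'$ and $\partial_\rho^jk_\rho$ have $L^1$ and $L^2$ norms $O_\Theta(1)$, by \eqref{eq:kbound}. All covariances among $x$, $y$ and $\partial^j_\rho\xi$ are therefore bounded and integrable in the time lag, with norms $O_\Theta(1)$. Wick's formula gives
\[
\bE|Y(\rho)|^2\lesssim_\Theta\ell^{-1},\qquad\bE|\partial_\rho Y(\rho)|^2\lesssim_\Theta\ell .
\]
By hypercontractivity \cite[Theorem 5.10]{Ja}, the $L^p$ norms of $Y$ and $\partial_\rho Y$ are at most $C_p$ times their $L^2$ norms. We also have
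\[
\sup_I|Y|^p\le\frac1{|I|}\int_I|Y|^p\,d\rho+p\int_I|Y|^{p-1}|\partial_\rho Y|\,d\rho .
\]
Thus $\bE\sup_I|Y|^p\le C_p\Theta^{Cp}\ell^{1-p/2}$. There are at most $RT/\ell$ blocks. So $\sup_I|Y|$ exceeds $\Theta^{C+1}\ell^{-1/2}$ on some block with probability at most $C_pRT\,\Theta^{-p}$. This is again $o(R^{-1})$ for $p>2/\eta$.
\end{proof}

\end{document}
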